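\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[inner=3cm,outer=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}
\newcommand{\DiffR}{\Diff_{R/A}}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
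\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Noetherian operators over an arbitrary base ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which primary submodules of a finitely generated module over a Noetherian $A$-algebra are cut out by $A$-linear differential operators with values in the residue field, and we find the least possible order of these operators. No finiteness or separability over $A$ is assumed. Both answers follow from a closed formula for the common kernel of the operators of a given order. This formula holds for every homomorphism of commutative rings, and it is a Zariski--Nagata theorem with weights. We also construct Noetherian operators with values in thickenings of the residue field, which covers primary submodules in mixed characteristic.
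\end{abstract}

\subjclass[2020]{Primary: 13N10, Secondary: 13A15, 13A35, 12F15.}
\keywords{Noetherian operators, primary submodules, inseparability exponent, symbolic powers, differential powers.}

\maketitle

\section{Introduction}

Membership in a primary ideal of a complex polynomial ring can be tested by applying finitely many differential operators and asking that the results vanish on the underlying variety. This fact is the algebraic core of the Fundamental Principle of Ehrenpreis and Palamodov \cite{Ehr,Pal}, and the operators are known as \emph{Noetherian operators}. They were later studied algebraically by Brumfiel \cite{Bru} and Oberst \cite{Obe}. The basic questions make sense for any homomorphism $A\to R$ of commutative rings. Which primary ideals of $R$ are cut out by $A$-linear differential operators, and how large must the order of these operators be?

\medskip

Fix a prime $\pp\subset R$, let $\qq=\pp\cap A$ be its contraction, and let $K=k(\qq)\subseteq L=k(\pp)$ be the residue fields. The closest earlier results are the following.
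\begin{itemize}
\item In \cite[Theorem A]{CR}, Cid-Ruiz assumed that $A$ and $R$ are Noetherian and $\qq=0$. He proved that every $\pp$-primary ideal $I$ has Noetherian operators with values in $L$, provided that $L\otimes_KR_\pp$ is Noetherian. If $R$ is essentially of finite type over $A$, the extension $L/K$ is separable and $I\supseteq\pp^{n+1}$, he showed that order $n$ is enough.
\item In \cite{CRS}, Cid-Ruiz and Sturmfels found the least number of operators, for algebras essentially of finite type over a perfect field.
\item In \cite{DGJ}, De Stefani, Grifo and Jeffries described symbolic powers over imperfect fields by replacing the base field with $\ZZ$ or with a suitable subfield. The coefficient field argument in \cite[Lemma 3.1]{DGJ} needs no finiteness hypothesis. In mixed characteristic they described symbolic powers in polynomial rings with the help of $p$-derivations, which are not additive.
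\end{itemize}
Some restriction is unavoidable, since Mukhopadhyay and Smith \cite[Example 3.2]{MS} gave a nonreduced Artinian algebra over an imperfect field whose module of differentials is zero. To our knowledge, neither a criterion for existence nor the optimal order in the inseparable case was known.

\medskip

In this paper we answer both questions for operators with values in $L$, over any base ring $A$. We state the results here for ideals, and prove them for submodules.

The answers are expressed through one filtration of $R$. Suppose that $\chr K=p>0$. For $j\ge0$, let $\pp_j\subset R$ be the ideal generated by those elements of $\pp$ that have the form $\sum_i a_ir_i^{p^j}$ with $a_i\in A$ and $r_i\in R$. Thus $\pp=\pp_0\supseteq\pp_1\supseteq\cdots\supseteq\qq R$. We give $\pp_j$ the weight $p^j$ and set, for $n\ge1$,
\begin{equation}\label{eq:F}
\FF_n\;:=\sum_{a_0+a_1p+a_2p^2+\cdots\,\ge\, n}\pp_0^{a_0}\pp_1^{a_1}\pp_2^{a_2}\cdots,
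\end{equation}
where the sequences $(a_j)$ have finite support. If $\chr K=0$, we set $\FF_n:=\qq R+\pp^n$.

\begin{headthm}[Theorem \ref{thm:formula}]\label{thmA}
For every ring homomorphism $A\to R$, every $\pp\in\Spec(R)$ and every $n\ge1$,
\[
\big\{f\in R\mid \delta(f)=0\text{ for all }\delta\in\DiffR^{n-1}(R,L)\big\}\;=\;\FF_nR_\pp\cap R .
\]
\end{headthm}

The \emph{inseparability exponent} of $L/K$ in characteristic $p$ is the least $e\ge 0$ such that $K(L^{p^e})$ is separable over $K$, and it is $\infty$ if there is no such integer (see, e.g., \cite{DM}). We write $h:=p^e$. In characteristic zero we put $e:=0$ and $h:=1$. The number $h$ equals $1$ exactly when $L/K$ is separable, and it is finite when $L/K$ is finitely generated.

\begin{headthm}[Theorem \ref{thm:main}, Proposition \ref{prop:sharp}]\label{thmB}
Let $R$ be Noetherian, let $I$ be a $\pp$-primary ideal, and let $\ell$ be the length of $R_\pp/IR_\pp$.
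\begin{enumerate}[\rm(i)]
\item $I$ is the solution set of a subset of $\DiffR^n(R,L)$ if and only if $\FF_{n+1}\subseteq I$. In that case $\ell$ operators of order at most $n$ suffice. If $L/K$ is finitely generated, fewer than $\ell$ operators never suffice.
\item If $\chr K=0$, then $I$ is the solution set of a subset of $\DiffR(R,L)$ if and only if $\qq R\subseteq I$. If $\chr K=p$, this holds if and only if $\pp_j\subseteq I$ for some $j$.
\item If $h<\infty$ and $\qq R+\pp^{n+1}\subseteq I$, then $I$ is the solution set of $\ell$ operators in $\DiffR^{nh}(R,L)$.
\item Part {\rm(iii)} is optimal for every field extension $L/K$. If $h<\infty$, the order $nh$ is needed in some Noetherian $K$-algebra with residue field $L$. If $h=\infty$, some such algebra has a primary ideal with no Noetherian operators. In a smooth $K$-algebra, the least order for $\pp^{(n+1)}$ is exactly $nh$, for every non-minimal prime $\pp$.
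\end{enumerate}
\end{headthm}

Thus the hypothesis on $L\otimes_KR_\pp$ in \cite[Theorem A]{CR} is replaced by a necessary and sufficient condition, and the separability hypothesis is replaced by the exact value of the order. When $\Omega_{R/A}$ is finitely generated, for instance when $R$ is essentially of finite type over $A$, the operators can be taken with values in any nonzero finitely generated torsion-free $R/\pp$-module (Corollary \ref{cor:targets}). We also extend the main theorem of \cite{CRS} to imperfect fields (Corollary \ref{cor:dpd}).

\medskip

An $A$-linear map to $L$ kills $\qq R$. To describe the primary ideals that do not contain $\qq$, one has to thicken the target. The next theorem shows that a thickening in the direction of $A$ is enough.

\begin{headthm}[Theorem \ref{thm:thick}]\label{thmC}
Let $A$ and $R$ be Noetherian, suppose that $h<\infty$, and let $\aaa\subset A$ be a $\qq$-primary ideal. Let $N$ be an $R_\pp$-module with $\pp^{s+1}N=0$ that contains an $A$-submodule isomorphic to the canonical module of $A_\qq/\aaa A_\qq$. Then every $\pp$-primary ideal $I\supseteq \aaa R+\pp^{n+1}$ is the solution set of finitely many operators in $\DiffR^{(n+s)h}(R,N)$.
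\end{headthm}

For $A=\ZZ$ we always have $h=1$. Hence, if $R$ is any Noetherian ring, $p\in\pp$, and $J$ is any $\pp$-primary ideal with $p^{k-1}\notin J$, then every $\pp$-primary ideal containing $p^k$ is cut out by differential operators $R\to R_\pp/JR_\pp$. For $s>0$ we do not claim that the bound on the order in Theorem \ref{thmC} is optimal.

\medskip

Finally, Theorem \ref{thmA} computes the differential powers
\begin{align*}
\pp^{\{n\}_A}&=\{f\in R\mid\delta(f)=0\text{ for all }\delta\in\DiffR^{n-1}(R,R/\pp)\},\\
\pp^{\langle n\rangle_A}&=\{f\in R\mid\delta(f)\in\pp\text{ for all }\delta\in\DiffR^{n-1}(R,R)\}
\end{align*}
of \cite{CR} and \cite{DDGHN}, also in the cases where they differ from the symbolic powers.

\begin{headcor}[Theorem \ref{thm:ZN}]\label{corD}
If $R$ is Noetherian and $\Omega_{R/A}$ is finitely generated, then $\pp^{\{n\}_A}=\FF_nR_\pp\cap R$. If moreover $R$ is formally smooth over $A$, this ideal equals $\pp^{\langle n\rangle_A}$.
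\end{headcor}

The proofs replace a coefficient field containing $K$, which need not exist, by a linear retraction built from $p$-bases along the tower $L\supseteq K(L^p)\supseteq K(L^{p^2})\supseteq\cdots$. The construction is modelled on the classical construction of coefficient fields from $p$-bases \cite{Coh}. Section \ref{sec:prelim} collects the tools. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Section \ref{sec:main}, and Corollary \ref{corD} in Section \ref{sec:ZN}. Section \ref{sec:examples} contains examples.

\section{Differential operators and inseparable extensions}\label{sec:prelim}

We keep the following notation until the end of the paper.

\begin{setup}\label{setup}
Let $A\to R$ be a homomorphism of commutative rings and let $\pp\in\Spec(R)$. Define $\qq$, $K$, $L$, $\pp_j$, $\FF_n$, $e$ and $h$ as in the introduction. Let $S:=R_\pp/\qq R_\pp$. This is a local $K$-algebra with residue field $L$. We write $\mm$ for its maximal ideal and $\bar r\in L$ for the residue of $r\in S$. Let $\MM$ be the kernel of $L\otimes_KS\to L$, $a\otimes r\mapsto a\bar r$. It is generated by the elements $1\otimes r-\bar r\otimes1$. The ring $S$ acts on $(L\otimes_KS)$-modules through $1\otimes S$.
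\end{setup}

For $R$-modules $M,N$, a map $\delta\in\Hom_A(M,N)$ and $r\in R$, put $[\delta,r](f)=\delta(rf)-r\delta(f)$. The module $\DiffR^n(M,N)$ consists of the maps whose $(n+1)$-fold iterated brackets all vanish, and $\DiffR(M,N)$ is the union of these modules. For $\EE\subseteq\DiffR(M,N)$, we write $\Sol(\EE)\subseteq M$ for the common kernel of the elements of $\EE$. For a submodule $M'\subseteq M_\pp$, we write $M'\cap M$ for its preimage in $M$.

The following facts are standard; see \cite[\S16]{EGA4} and \cite[Proposition 2.6, Lemma 2.7]{CR}.
\begin{enumerate}[(D1)]
\item $\DiffR^n(M,N)\cong\Hom_R(P^n_{R/A}(M),N)$, where $P^n_{R/A}(M)$ is the module of principal parts.
\item If $N$ is an $R_\pp$-module, every element of $\DiffR^n(M,N)$ extends uniquely to an element of $\Diff^n_{R_\pp/A_\qq}(M_\pp,N)$.
\item If $P^n_{R/A}(M)$ is finitely presented, then $\DiffR^n(M,N)_\pp\cong\DiffR^n(M,N_\pp)$.
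\end{enumerate}

For an $S$-module $V$, consider the $S$-linear map
\[
d^n:V\longrightarrow Q^n(V):=\frac{L\otimes_KV}{\MM^{n+1}(L\otimes_KV)},\qquad v\mapsto\overline{1\otimes v}.
\]

\begin{lemma}[{cf.\ \cite[Lemma 3.14]{CR}}]\label{lem:dual}
Let $M$ be an $R$-module and $V=M_\pp/\qq M_\pp$. The elements of $\DiffR^n(M,L)$ are exactly the compositions of $M\to V\to Q^n(V)$ with the $L$-linear forms on $Q^n(V)$. In particular, $\Sol(\DiffR^n(M,L))$ is the kernel of $M\to Q^n(V)$.
\end{lemma}
\begin{proof}
By (D2) we may localize. We have $\Hom_{A_\qq}(M_\pp,L)=\Hom_K(V,L)=\Hom_L(L\otimes_KV,L)$. Under this identification, the bracket with $r$ is precomposition with multiplication by $1\otimes r-\bar r\otimes1$, and these elements generate $\MM$.
\end{proof}

In characteristic $p$ we write $L_j:=K(L^{p^j})$. It is the set of $K$-linear combinations of $p^j$-th powers in $L$, and $L_{j+1}=K(L_j^p)$. We use the following facts from \cite[\S26]{Mat}.
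\begin{enumerate}[(F1)]
\item A separable field extension is formally smooth.
\item If $L'/K$ is not separable, there are $p$-independent elements $t_0,\dots,t_r\in K$ with $t_0\in L'^{\,p}(t_1,\dots,t_r)$. The differentials of $p$-independent elements of $K$ are linearly independent in $\Omega_{K/\Fp}$.
\item If $(\bar u_i)$ is a $p$-basis of $L_j$ over $L_{j+1}$, possibly infinite, then $L_j=L_{j+1}[(Y_i)]/(Y_i^p-\bar u_i^{\,p})$.
\end{enumerate}
If $L/K$ is finitely generated, then for large $j$ the field $L_j$ lies in the separable closure of a purely transcendental extension of $K$. So $e<\infty$ in that case.

The next lemma handles one step of the tower $(L_j)$.

\begin{lemma}\label{lem:step}
Let $B$ be a ring and $I,J\subseteq B$ be ideals. Let $(X_i)$ be any family of variables, and let $f_i\in B[X_i]$ be monic of degree $p$ with $f_i\equiv X_i^p\pmod I$. The ring $B'=B[(X_i)]/(f_i)$ is a free $B$-module on the monomials with all exponents less than $p$. Let $\rho:B'\to B$ take the coefficient of $1$. Then, for all $k\geq 0$,
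\[
\rho\Big(\big(JB'+(X_i)_i\big)^k\Big)\subseteq\sum_{a+pb\ge k}J^aI^b .
\]
\end{lemma}
\begin{proof}
We have $\rho(X_i^m)=0$ for $0<m<p$. For $m\ge p$, the relation $f_i=0$ expresses $\rho(X_i^m)$ as a combination of $\rho(X_i^{m-p}),\dots,\rho(X_i^{m-1})$ with coefficients in $I$. By induction, $\rho(X_i^m)\in I^{\lceil m/p\rceil}$ for all $m$. Since $f_i$ involves only $X_i$, we get
\[
\rho\Big(\prod_i X_i^{m_i}\Big)=\prod_i\rho(X_i^{m_i})\in I^b,\qquad\text{where } b=\Big\lceil \tfrac1p\sum_i m_i\Big\rceil .
\]
The ideal $(JB'+(X_i)_i)^k$ is additively generated by the elements $y\prod_i X_i^{m_i}$ with $y\in J^a$ and $a+\sum_i m_i\ge k$. The claim follows.
\end{proof}

\section{Primary submodules as solution sets}\label{sec:main}

\subsection{The common kernel of the operators of a given order}
No Noetherian hypothesis is made in this subsection. In characteristic $p$, let $S_j\subseteq S$ be the subring of $K$-linear combinations of $p^j$-th powers, and let $\mm_j=\mm\cap S_j$. Then $S_j/\mm_j=L_j$. After multiplication by a unit $aw^{p^j}$ with $a\in A\setminus\qq$ and $w\in R\setminus\pp$, an element of $\mm_j$ becomes the image of one of the defining generators of $\pp_j$. Hence $\pp_jS=\mm_jS$.

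\begin{proposition}\label{prop:retraction}
Let $n\ge1$.
\begin{enumerate}[\rm(i)]
\item $1\otimes\FF_nS\subseteq\MM^n$.
\item There is an $S$-linear map $\rho:L\otimes_KS\to S/\FF_nS$ with $\rho(1)=1$ and $\rho(\MM^n)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that $\chr K=0$, so that $\FF_nS=\mm^n$. Part (i) holds because $1\otimes\mm\subseteq\MM$. By (F1), there is a $K$-algebra section $\sigma:L\to S/\mm^n$ of the residue map. The ring homomorphism $\rho(a\otimes r)=\sigma(a)r$ sends $\MM$ into $\mm/\mm^n$, which gives (ii). From now on let $\chr K=p$.

(i) If $z=\sum_i c_ir_i^{p^j}\in\mm_j$ with $c_i\in K$, then $\bar z=0$, and so
\[
1\otimes z=\sum_i c_i\,(1\otimes r_i-\bar r_i\otimes1)^{p^j}\in\MM^{p^j}.
\]
Now use \eqref{eq:F}.

(ii) Let $B_j=L_j\otimes_KS$, and let $I_j\subseteq B_j$ be the ideal generated by the elements $1\otimes r-\bar r\otimes1$ with $r\in S_j$. Thus $B_0=L\otimes_KS$ and $I_0=\MM$.

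Fix $j$. Choose a $p$-basis $(\bar u_i)$ of $L_j$ over $L_{j+1}$ and lifts $u_i\in S_j$, and put $X_i=1\otimes u_i-\bar u_i\otimes1$. By (F3),
\[
B_j=B_{j+1}[(X_i)]/(X_i^p-x_i),\qquad x_i=1\otimes u_i^p-\bar u_i^{\,p}\otimes1 .
\]
Here $x_i\in I_{j+1}$, because $u_i^p\in S_{j+1}$.

Let $J=\mm_jB_{j+1}+I_{j+1}$. The two ring homomorphisms $S_j\to B_j$ given by $r\mapsto1\otimes r$ and $r\mapsto\bar r\otimes1$ agree modulo $JB_j+(X_i)_i$ on $S_{j+1}$, on the $u_i$, and on $\mm_j$. Since $S_j=S_{j+1}[(u_i)]+\mm_j$, it follows that $I_j\subseteq JB_j+(X_i)_i$. Lemma \ref{lem:step} now gives a $B_{j+1}$-linear map $\rho_j:B_j\to B_{j+1}$ with $\rho_j(1)=1$ and
\[
\rho_j(I_j^k)\subseteq\sum_{a+pb\ge k}J^aI_{j+1}^b=\sum_{a+pb\ge k}\mm_j^aI_{j+1}^b\qquad\text{for all }k .
\]

Choose $m\geq 1$ with $p^m\ge n$. All the $\rho_j$ are $S$-linear, so induction yields
\[
\rho_{m-1}\cdots\rho_0(\MM^n)\subseteq\sum_{a_0+\cdots+a_{m-1}p^{m-1}+bp^m\ge n}\mm_0^{a_0}\cdots\mm_{m-1}^{a_{m-1}}I_m^b\subseteq\FF_nB_m+I_m .
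\]
Since $\mm_mS\subseteq\FF_nS$, there is a $K$-algebra map $L_m=S_m/\mm_m\to S/\FF_nS$. It induces an $S$-algebra map $\pi:B_m\to S/\FF_nS$, which kills both $I_m$ and $\FF_nB_m$. Take $\rho=\pi\rho_{m-1}\cdots\rho_0$.
\end{proof}

\begin{theorem}\label{thm:formula}
Assume Setup \ref{setup} and let $n\ge1$. For every $S$-module $V$, the kernel of $d^{n-1}:V\to Q^{n-1}(V)$ is $\FF_nV$. For every $R$-module $M$,
\[
\Sol\big(\DiffR^{n-1}(M,L)\big)=\FF_nM_\pp\cap M .
\]
\end{theorem}
\begin{proof}
The kernel contains $\FF_nV$ by Proposition \ref{prop:retraction}(i). Tensoring the map $\rho$ of Proposition \ref{prop:retraction}(ii) with $V$ over $S$ gives a map $Q^{n-1}(V)\to V/\FF_nV$. Its composition with $d^{n-1}$ is the natural projection, so the kernel is contained in $\FF_nV$. The second assertion follows from Lemma \ref{lem:dual}, because $\qq R\subseteq\FF_n$.
\end{proof}

We next compare the filtration with the powers of $\mm$.

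\begin{proposition}\label{prop:compare}
If $h<\infty$, then $\FF_{nh+1}S\subseteq\mm^{n+1}$ for all $n\ge0$.
\end{proposition}
\begin{proof}
We may assume that $\chr K=p$. Let $j\ge e$ and $k=p^{j-e}$. By (F1), there is a $K$-algebra section $\sigma:L_e\to S_e/\mm_e^k$ of the residue map. An element $z\in\mm_j$ has the form $\sum_i c_ir_i^k$ with $c_i\in K$ and $r_i\in S_e$. In $S_e/\mm_e^k$ we have $(r_i-\sigma(\bar r_i))^k=0$, and therefore $z=\sigma(\bar z)=0$ in this ring. Thus $\mm_j\subseteq\mm^{\lceil p^j/h\rceil}$ for $j\ge e$. The same inclusion is trivial for $j<e$. The claim now follows from \eqref{eq:F}.
\end{proof}

\subsection{Noetherian operators with values in the residue field}
In the rest of this section, $R$ is Noetherian and $M$ is a finitely generated $R$-module. We begin with two lemmas on the number of operators. Related filtration arguments appear in \cite{CRS} and in \cite[\S2]{CRJ}.

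\begin{lemma}\label{lem:upper}
Let $Q$ be an $(L\otimes_KS)$-module killed by a power of $\MM$, and let $H\subseteq Q$ be an $S$-submodule of finite length $\lambda$. Then there is an $L$-linear map $Q\to L^\lambda$ that is injective on $H$.
\end{lemma}
\begin{proof}
Put $H_i=H\cap\MM^iQ$. An element $r\in S$ acts on $\MM^iQ/\MM^{i+1}Q$ as the scalar $\bar r$. Hence $H_i/H_{i+1}$ is an $L$-subspace of $Q/\MM^{i+1}Q$, and its dimension $\lambda_i$ equals its length over $S$. Choose an $L$-linear map $Q/\MM^{i+1}Q\to L^{\lambda_i}$ that is injective on $H_i/H_{i+1}$. We have $\sum_i\lambda_i=\lambda$, and the product of these maps is injective on $H$.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $L/K$ is finitely generated. Let $H$ be a finitely generated $R$-module with $\Ass(H)=\{\pp\}$ and $\qq H=0$, and let $\lambda$ be the length of $H_\pp$. If $\delta_1,\dots,\delta_r\in\DiffR(H,L)$ have no common nonzero solution, then $r\ge\lambda$.
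\end{lemma}
\begin{proof}
Choose $t=(t_1,\dots,t_d)$ in $R$ whose residues form a transcendence basis of $L/K$. Then $F=K(t)$ is a subfield of $S$, the degree $g=[L:F]$ is finite, and $\dim_FH_\pp=\lambda g$. For each $m$, the $F$-span of the image of $R$ in $S/\mm^m$ is a finite-dimensional subalgebra. It therefore contains the inverses of the elements of $R\setminus\pp$, and so it equals $S/\mm^m$. Consequently $H$ contains an $F$-basis $v_1,\dots,v_{\lambda g}$ of $H_\pp$.

Extend $\delta=(\delta_1,\dots,\delta_r)$ to $H_\pp$. Every element of $\bigoplus_jK[t]v_j$ has a multiple by an element of $A\setminus\qq$ that lies in $H$. So $\delta$ is injective on this module. In terms of an $F$-basis of $L^r$, it is an $rg\times\lambda g$ matrix of $K$-linear differential operators $K[t]\to F$. Each entry is an $F$-linear combination of divided power partial derivatives. Hence there are $0\ne b\in K[t]$ and $c\ge0$ such that, for every $k$, the map $b\delta$ embeds $(K[t]_{\le k})^{\lambda g}$ in $(K[t]_{\le k+c})^{rg}$. Comparing dimensions over $K$ as $k\to\infty$ gives $\lambda\le r$.
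\end{proof}

\begin{theorem}\label{thm:main}
Let $U\subset M$ be a $\pp$-primary submodule, and let $\ell$ be the length of $M_\pp/U_\pp$.
\begin{enumerate}[\rm(i)]
\item $U=\Sol(\EE)$ for some $\EE\subseteq\DiffR^n(M,L)$ if and only if $\FF_{n+1}M\subseteq U$. In that case $\EE$ can be chosen with $\ell$ elements. If $L/K$ is finitely generated, every $\EE\subseteq\DiffR(M,L)$ with $\Sol(\EE)=U$ has at least $\ell$ elements.
\item If $\chr K=0$, then $U=\Sol(\EE)$ for some $\EE\subseteq\DiffR(M,L)$ if and only if $\qq M\subseteq U$. If $\chr K=p$, this holds if and only if $\pp_jM\subseteq U$ for some $j$.
\item If $h<\infty$ and $\qq M+\pp^{n+1}M\subseteq U$, then $U$ is the solution set of $\ell$ operators in $\DiffR^{nh}(M,L)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $W=M_\pp/U_\pp$. Since $U$ is $\pp$-primary, it is the kernel of $M\to W$.

(i) If $U=\Sol(\EE)$ with $\EE\subseteq\DiffR^n(M,L)$, then $\FF_{n+1}M\subseteq U$ by Theorem \ref{thm:formula}. Conversely, suppose that $\FF_{n+1}M\subseteq U$. Then $W$ is an $S$-module, and $d^n:W\to Q^n(W)$ is injective by Theorem \ref{thm:formula}. Lemma \ref{lem:upper} gives $\ell$ linear forms on $Q^n(W)$ with no common zero on $d^n(W)\setminus\{0\}$. By Lemma \ref{lem:dual}, they define the required operators. The last assertion is Lemma \ref{lem:lower} for $H=M/U$.

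(ii) Suppose that $U=\Sol(\EE)$. The operators in $\EE$ factor through $M/U$. As $W$ has finite length, the descending chain $\FF_nW$ is constant from some index $m$ on. By Theorem \ref{thm:formula} applied to $M/U$, every element of $\EE$ kills $\FF_mM$. Together with (i), this shows that $U$ is a solution set if and only if $\FF_mM\subseteq U$ for some $m$.

Choose $n$ with $\pp^{n+1}M\subseteq U$. In characteristic zero, the claim is now immediate from the definition of $\FF_m$. In characteristic $p$, it follows from the inclusions $\pp_j\subseteq\FF_{p^j}$ and $\FF_{np^j+1}\subseteq\pp_j+\pp^{n+1}$.

(iii) Proposition \ref{prop:compare} gives $\FF_{nh+1}W=0$, so (i) applies.
\end{proof}

\begin{remark}\label{rem:bimodule}
Suppose, as in \cite[Theorem A(i)]{CR}, that $\qq=0$ and that $L\otimes_KR_\pp$ is Noetherian. Then $L\otimes_KL$ is Noetherian, so $L/K$ is finitely generated \cite{Vam} and $h<\infty$. If $\pp^{n+1}M\subseteq U$, then $\DiffR^{nh}(M/U,L)$ is an $(R\otimes_AR)$-submodule of $\DiffR(M,L)$ with solution set $U$. It is finite-dimensional over $L$ by Lemma \ref{lem:dual}. This recovers that result, now with a bound on the order. In general the operators cannot be chosen to span a finite-dimensional $(R\otimes_AR)$-module; see Example \ref{ex:bimodule}.
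\end{remark}

We now show that Theorem \ref{thm:main}(iii) cannot be improved for any field extension. The twisted algebra structure used below is of the same kind as the one in \cite[Example 3.2]{MS}.

\begin{proposition}\label{prop:sharp}
Let $L/K$ be any field extension, and take $A=K$.
\begin{enumerate}[\rm(i)]
\item There is a $K$-algebra structure on $R=L[[x]]$, inducing the given extension of residue fields, with the following property. If $h<\infty$, the least order of a set of $L$-valued Noetherian operators for $(x^{n+1})$ is $nh$, for all $n$. If $h=\infty$, the ideal $(x^2)$ is not the solution set of any subset of $\Diff_{R/K}(R,L)$.
\item If $R$ is a smooth $K$-algebra and $\pp$ is a non-minimal prime with residue field $L$, the least order of a set of $L$-valued Noetherian operators for $\pp^{(n+1)}$ is $nh$, for all $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both parts $S$ is a regular local ring of positive dimension, so $z\in\mm\setminus\mm^2$ implies $z^n\notin\mm^{n+1}$. If $h=1$, the claims therefore follow from Theorem \ref{thm:main}, using the standard structure on $L[[x]]$. Suppose that $e\ge1$. It is enough to show that
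\begin{equation}\label{eq:goal}
\mm_j\not\subseteq\mm^2\qquad\text{for all integers }1\le j\le e .
\end{equation}
Indeed, if $e<\infty$ and $z\in\mm_e\setminus\mm^2$, then $z^n\in\FF_{nh}S\setminus\mm^{n+1}$ for $n\geq1$, and we conclude by Theorem \ref{thm:main}(i),(iii). If $e=\infty$, we use Theorem \ref{thm:main}(ii).

For $j\ge1$, let $\Gamma_j\subseteq L\otimes_K\Omega_{K/\Fp}$ be the $L$-span of the elements $\sum_i\lambda_i^{p^j}\otimes dc_i$, taken over all relations
\begin{equation}\label{eq:relation}
\sum_ic_i\lambda_i^{p^j}=0\qquad(c_i\in K,\ \lambda_i\in L).
\end{equation}
Then $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$. For $j\le e$, the field $L_{j-1}$ is not separable over $K$. By (F2), there are $p$-independent elements $t_0,\dots,t_r\in K$ such that $t_0=\sum_ic_i\lambda_i^{p^j}$ with $c_i\in K^p(t_1,\dots,t_r)$ and $\lambda_i\in L$. This relation yields an element of $\Gamma_j$ of the form $dt_0$ plus a combination of $dt_1,\dots,dt_r$. So $\Gamma_j\ne0$.

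There is a linear form on $L\otimes_K\Omega_{K/\Fp}$ that vanishes on none of the $\Gamma_j$ with $j\le e$. This is clear if that family has a smallest member. Otherwise, choose a vector in $\Gamma_j\setminus\Gamma_{j+1}$ for each of the infinitely many $j$ at which the chain drops. These vectors are linearly independent, and we send all of them to $1$. The linear form corresponds to a derivation $D:K\to L$. For each $1\le j\le e$ there is then a relation \eqref{eq:relation} with $\sum_iD(c_i)\lambda_i^{p^j}\ne0$.

Make $L[x]/(x^2)$ a $K$-algebra by $c\mapsto c+D(c)x$. In both parts there is a $K$-algebra map $\varphi:S\to L[x]/(x^2)$ that lifts the residue map. In (i), we lift $K\to L[x]/(x^2)$ to $K\to L[[x]]$ by (F1), use this lift as the algebra structure, and let $\varphi$ be the projection. In (ii), $\varphi$ exists because $S$ is formally smooth over $K$. Given a relation as above, lift each $\lambda_i$ to $r_i\in S$ and put $z=\sum_ic_ir_i^{p^j}\in\mm_j$. Then
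\[
\varphi(z)=\sum_i\big(c_i+D(c_i)x\big)\lambda_i^{p^j}=x\sum_iD(c_i)\lambda_i^{p^j}\ne0 .
\]
Since $\varphi(\mm^2)=0$, this proves \eqref{eq:goal}.
\end{proof}

The same lemmas apply to submodules that are not primary. The next corollary was proved in \cite{CRS} for algebras essentially of finite type over a perfect field, with operators taking values in $R/\pp$. In that situation the two kinds of targets are interchangeable by (D3).

\begin{corollary}\label{cor:dpd}
Let $A=K$ be a field and let $U\subset M$ be any submodule. Suppose that $k(\pp)/K$ has finite inseparability exponent for all $\pp\in\Ass(M/U)$. Let $\lambda_\pp$ be the length of $H^0_\pp(M_\pp/U_\pp)$. Then there are sets $\EE_\pp\subseteq\Diff_{R/K}(M,k(\pp))$ with $|\EE_\pp|=\lambda_\pp$ such that, for every $\PP\in\Spec(R)$,
\[
U_\PP=\big\{f\in M_\PP\mid\delta(f)=0\text{ for all }\delta\in\EE_\pp\text{ and all }\pp\in\Ass(M/U)\text{ with }\pp\subseteq\PP\big\}.
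\]
If $k(\pp)/K$ is finitely generated, every family with this property has $|\EE_\pp|\ge\lambda_\pp$.
\end{corollary}
\begin{proof}
Fix $\pp\in\Ass(M/U)$, and put $W=M_\pp/U_\pp$ and $H=H^0_\pp(W)$. By the Artin--Rees lemma, $H\cap\mm^{n+1}W=0$ for some $n$. Theorem \ref{thm:formula} and Proposition \ref{prop:compare} show that $H$ embeds in $Q^{nh}(W)$. Lemma \ref{lem:upper} then gives $\lambda_\pp$ operators on $W$ that are jointly injective on $H$. Let $\EE_\pp$ be the induced set of operators on $M$.

Let $f\in M_\PP\setminus U_\PP$, and let $\pp\subseteq\PP$ be minimal over the annihilator of the class of $f$. Then $\pp\in\Ass(M/U)$, and $f$ has nonzero image in the corresponding module $H$. So some element of $\EE_\pp$ does not kill $f$. This proves the equality.

For the lower bound, take $\PP=\pp$. The operators attached to a prime $\pp'\subsetneq\pp$ factor through $W_{\pp'}$, and so they kill $H$. Hence $\EE_\pp$ is jointly injective on $H$, and Lemma \ref{lem:lower} applies over $R_\pp$.
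\end{proof}

\subsection{Noetherian operators with values in a thickening}
We now treat the primary submodules that need not contain $\qq M$. The field $L$ is replaced by a flat lift of it. Its construction is the content of the next proposition.

\begin{proposition}\label{prop:lift}
Suppose that $A$ is Noetherian and $h<\infty$. Fix $m\ge1$, and let $\Lambda=A_\qq/\qq^mA_\qq$ and $T=R_\pp/\pp^mR_\pp$. Write $\nn$ for the maximal ideal of $T$. There are a flat Artinian local $\Lambda$-algebra $C$ with $C/\qq C=L$ and a $T$-linear map $\rho:C\otimes_\Lambda T\to T$ such that $\rho(1)=1$ and
\[
\rho(\NN^k)\subseteq\nn^{\lceil k/h\rceil}\qquad\text{for all }k,
\]
where $\NN$ is the kernel of $C\otimes_\Lambda T\to L$.
\end{proposition}
\begin{proof}
In characteristic zero put $L_0=L$. By \cite[$0_{\rm III}$, 10.3.1]{EGA3}, there is a flat local $\Lambda$-algebra $C_e$ with $C_e/\qq C_e=L_e$. The field $L_e$ is formally smooth over $K$ and $\qq C_e$ is nilpotent, so $C_e$ is formally smooth over $\Lambda$ by \cite[Theorem 28.10]{Mat}. Hence the map $C_e\to L_e\subseteq L$ lifts to a $\Lambda$-algebra map $C_e\to T$.

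For $j=e-1,\dots,0$, choose a $p$-basis $(\bar u_i)$ of $L_j$ over $L_{j+1}$ and lifts $c_i\in C_{j+1}$ of the elements $\bar u_i^{\,p}$. Set $C_j=C_{j+1}[(Y_i)]/(Y_i^p-c_i)$. This ring is free over $C_{j+1}$, and $C_j/\qq C_j=L_j$ by (F3). Put $C=C_0$. It is flat over $\Lambda$ and local with maximal ideal $\qq C$. This ideal is finitely generated and nilpotent, so $C$ is Artinian.

Let $B_j=C_j\otimes_{C_e}T$, and let $I_j$ be the kernel of $B_j\to L$. Thus $B_e=T$ and $I_e=\nn$. For $j<e$, lift the chosen $\bar u_i$ to $u_i\in T$ and put $X_i=Y_i-u_i$. Then
\[
B_j=B_{j+1}[(X_i)]/\big((X_i+u_i)^p-c_i\big)\qquad\text{and}\qquad I_j=I_{j+1}B_j+(X_i)_i .
\]
The ring $B_{j+1}/I_{j+1}=L$ has characteristic $p$, so $(X_i+u_i)^p-c_i\equiv X_i^p\pmod{I_{j+1}}$. Lemma \ref{lem:step} with $I=J=I_{j+1}$ gives a $T$-linear map $\rho_j:B_j\to B_{j+1}$ with $\rho_j(1)=1$ and $\rho_j(I_j^k)\subseteq I_{j+1}^{\lceil k/p\rceil}$. Let $\rho$ be the surjection $C\otimes_\Lambda T\to B_0$ followed by $\rho_{e-1}\cdots\rho_0$.
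\end{proof}

\begin{theorem}\label{thm:thick}
Suppose that $A$ is Noetherian and $h<\infty$. Let $\aaa\subset A$ be a $\qq$-primary ideal, and let $\omega$ be the canonical module of $A_\qq/\aaa A_\qq$. Let $N$ be an $R_\pp$-module with $\pp^{s+1}N=0$ that admits an injective $A$-linear map $\iota:\omega\to N$. Let $U\subset M$ be a $\pp$-primary submodule containing $\aaa M+\pp^{n+1}M$. Then $U$ is the solution set of $\lambda$ operators in $\DiffR^{(n+s)h}(M,N)$, where $\lambda$ is the length of the $R_\pp$-module $(0:_{M_\pp/U_\pp}\qq)$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:lift} with $m=\max(n,s)+1$. Then $W=M_\pp/U_\pp$ and $N$ are $T$-modules, and $\omega$ is a $\Lambda$-module. Put $\omega_C=C\otimes_\Lambda\omega$. Since $C$ is flat over $\Lambda$ and its closed fibre is a field, $\omega_C$ is the canonical module of the Artinian ring $C/\aaa C$ \cite[Theorem 3.3.14]{BH}. In particular it is injective over that ring. By flatness, $(0:_{\omega_C}\qq)=C\otimes y_0\cong L$, where $y_0$ generates the socle of $\omega$. We shall use twice that a $\Lambda$-linear map is injective as soon as it is injective on the elements killed by $\qq$.

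\smallskip
\noindent\emph{Step 1: maps from $W$ to $\omega_C$.}
Let $Q=(C\otimes_\Lambda W)/\NN^{nh+1}(C\otimes_\Lambda W)$. Since $\rho(\NN^{nh+1})\subseteq\nn^{n+1}$ kills $W$, the map $\rho\otimes_TW$ induces a left inverse of $W\to Q$. So we may regard $W$ as a $T$-submodule of $Q$.

The module $Q_0=(0:_Q\qq)$ is an $(L\otimes_KS)$-module killed by a power of $\MM$, and it contains $(0:_W\qq)$. Lemma \ref{lem:upper} gives $\lambda$ linear forms $Q_0\to L\cong(0:_{\omega_C}\qq)$ that are jointly injective on $(0:_W\qq)$. As $\aaa Q=0$, they extend to $C$-linear maps $Q\to\omega_C$. The restrictions $\psi_1,\dots,\psi_\lambda:W\to\omega_C$ of these extensions are jointly injective.

Let $C\otimes_\Lambda T$ act on $\Hom_\Lambda(W,\omega_C)$ by $((c\otimes r)\psi)(w)=c\,\psi(rw)$. By construction, $\NN^{nh+1}\psi_i=0$.

\smallskip
\noindent\emph{Step 2: a map from $\omega_C$ to $N$.}
Define a $\Lambda$-linear map $\theta:\omega_C\to N$ by $\theta(c\otimes y)=\rho(c\otimes1)\,\iota(y)$. Since $\rho(\NN)\subseteq\nn$, the element $\rho(c\otimes1)$ has the same residue as $c$. So $\theta(c\otimes y_0)\ne0$ when $c$ is a unit, and $\theta$ is injective.

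Let $C\otimes_\Lambda T$ act on $\Hom_\Lambda(\omega_C,N)$ by $((c\otimes r)\theta)(z)=r\,\theta(cz)$. For $b\in C\otimes_\Lambda T$ we have $(b\theta)(c\otimes y)=\rho(b\cdot(c\otimes1))\,\iota(y)$. As $\nn^{s+1}N=0$, it follows that $\NN^{sh+1}\theta=0$.

\smallskip
\noindent\emph{Step 3: the order of the compositions.}
Given $r\in T$, choose $c\in C$ with the same residue and put $\xi=1\otimes r-c\otimes1\in\NN$. For any $\Lambda$-linear maps $\psi':W\to\omega_C$ and $\theta':\omega_C\to N$, we have
\[
[\theta'\circ\psi',r]=\theta'\circ(\xi\psi')-(\xi\theta')\circ\psi' .
\]
Hence a $k$-fold bracket of $\theta\circ\psi_i$ is a sum of terms $\pm(b\theta)\circ(b'\psi_i)$ with $b\in\NN^{a}$, $b'\in\NN^{a'}$ and $a+a'=k$. For $k=(n+s)h+1$ all these terms vanish. So the maps $\theta\circ\psi_i$ are differential operators of order at most $(n+s)h$, and they are jointly injective on $W$. Their compositions with $M\to W$ have solution set $U$.
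\end{proof}

\begin{remark}
Every $A$-linear map $M\to N$ kills $\Ann_A(N)M$. Suppose that $A_\qq$ is a discrete valuation ring, $h<\infty$, and $N\neq0$ is an $R_\pp$-module killed by a power of $\pp$. For $\aaa=\Ann_A(N)$, the module $N$ contains a copy of $A_\qq/\aaa A_\qq\cong\omega$. Thus a $\pp$-primary submodule $U$ is cut out by $N$-valued operators if and only if $\Ann_A(N)M\subseteq U$.
\end{remark}

We close the section by passing to finitely generated targets, as in \cite{CR}.

\begin{corollary}\label{cor:targets}
Suppose that $\Omega_{R/A}$ is a finitely generated $R$-module.
\begin{enumerate}[\rm(i)]
\item Let $N\ne0$ be a finitely generated torsion-free $R/\pp$-module. Then
\[
\Sol(\DiffR^{n-1}(M,N))=\FF_nM_\pp\cap M,
\]
and Theorem \ref{thm:main} holds with $N$ in place of $L$, except for the lower bound on $|\EE|$. That bound holds for $N=R/\pp$.
\item Let $N$ be a finitely generated $R$-module with $\Ass(N)=\{\pp\}$. If the hypotheses of Theorem \ref{thm:thick} hold for $N_\pp$, the operators can be chosen with values in $N$.
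\item If $R$ is formally smooth over $A$ and $M$ is free, every element of $\DiffR^n(M,R/J)$ lifts to $\DiffR^n(M,R)$, for any ideal $J$. So for $N=R/J$ the equations in {\rm(i)} and {\rm(ii)} take the form $\delta(f)\in J$ with $\delta:M\to R$.
\end{enumerate}
\end{corollary}
\begin{proof}
The $R$-module $P^n_{R/A}(R)$ has a finite filtration whose factors are quotients of symmetric powers of $\Omega_{R/A}$. So $P^n_{R/A}(M)$ is finitely generated. In (i) and (ii) we have $N\subseteq N_\pp$. By (D3), every operator $M\to N_\pp$ has a multiple by an element of $R\setminus\pp$ that takes values in $N$. This multiple has the same kernel and the same order, which proves (ii). In (i), the module $N_\pp$ is a nonzero finite direct sum of copies of $L$. So an $L$-valued operator gives an $N$-valued one with the same kernel and order, and an $N$-valued operator is a tuple of $L$-valued ones. This proves (i). In (iii), the module $P^n_{R/A}(M)$ is projective by \cite[16.10.1, 16.10.2]{EGA4}, and the claim follows from (D1).
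\end{proof}

\section{A Zariski--Nagata theorem with weights}\label{sec:ZN}

When $\qq=0$, the extension $L/K$ is separable and $R$ is essentially of finite type over a Noetherian ring $A$, the equality $\pp^{(n)}=\pp^{\{n\}_A}$ is \cite[Theorem C]{CR}. The following theorem identifies $\pp^{\{n\}_A}$ without these assumptions and decides when the equality persists.

\begin{theorem}\label{thm:ZN}
Assume Setup \ref{setup}, with $R$ Noetherian and $\Omega_{R/A}$ finitely generated.
\begin{enumerate}[\rm(i)]
\item $\pp^{\{n\}_A}=\FF_nR_\pp\cap R$. If $R$ is formally smooth over $A$, this ideal equals $\pp^{\langle n\rangle_A}$.
\item If $\qq R_\pp=0$ and $h<\infty$, then $\pp^{\{nh+1\}_A}\subseteq\pp^{(n+1)}\subseteq\pp^{\{n+1\}_A}$ for all $n\geq 0$.
\item If $\chr K=0$, then $\pp^{(n)}=\pp^{\{n\}_A}$ for all $n$ if and only if $\qq R_\pp=0$. If $\chr K=p$, this holds if and only if $\pp_j\subseteq\pp^{(p^j)}$ for all $j\geq 1$.
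\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Corollary \ref{cor:targets}(i),(iii) for $M=R$ and $N=R/\pp$. Part (ii) follows from (i), Proposition \ref{prop:compare} and the inclusion $\pp^{n+1}\subseteq\FF_{n+1}$. By (i), the equalities in (iii) hold if and only if $\FF_nR_\pp\subseteq\pp^nR_\pp$ for all $n$. In characteristic zero this means that $\qq R_\pp\subseteq\bigcap_n\pp^nR_\pp=0$. In characteristic $p$, by \eqref{eq:F}, it means that $\pp_jR_\pp\subseteq\pp^{p^j}R_\pp$ for all $j$.
\end{proof}

By Proposition \ref{prop:sharp}(ii), the index $nh+1$ in part (ii) cannot be lowered for any $n\ge1$ and any non-minimal prime of a smooth algebra over a field.

\section{Examples}\label{sec:examples}

Our first example shows that the least order is not determined by the length of a primary ideal and the power of $\pp$ that it contains. We write $\partial_x^{(k)}$ for the $k$-th divided power derivative.

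\begin{example}
Let $A=K=\Fp(s,t)$, $R=K[x,y]$ and $\pp=(f,g)$, where $f=x^{p^2}-s$ and $g=y^p-t$. Intersecting $\pp$ with $K[x^{p^j},y^{p^j}]$ gives $\pp_1=\pp$ and $\pp_j=(f^{p^{j-2}},g^{p^{j-1}})$ for $j\ge2$. Hence
\[
\pp^{\langle n\rangle_K}=\FF_n=\big(f^ag^b\mid p^2a+pb\ge n\big).
\]
The ideals $(f,g^2)$ and $(f^2,g)$ both contain $\pp^2$ and have length two. The first has the Noetherian operators $1,\partial_y^{(p)}$, and the second has $1,\partial_x^{(p^2)}$. By Theorem \ref{thm:main}(i), the orders $p$ and $p^2$ are the least possible.
\end{example}

Next we illustrate the criterion in Theorem \ref{thm:ZN}(iii).

\begin{example}
Let $A=K=\Fp(t)$. For $R=K(t^{1/p})[y]$ and $\pp=(y)$ we have $\pp_j=(y^{p^j})$. So $\pp^{\{n\}_K}=\pp^{(n)}$ for all $n$, although $L/K$ is inseparable.

Now let $R=K[x,y]/(x^{p^2}-t-y^p)$ and $\pp=(y)$. The subring generated by $K$ and the $p$-th powers is $K[x^p]$, and $\pp_1=\pp_2=(y^p)$. It follows that $\pp^{\{n\}_K}=\pp^{(n)}$ for $n\le p$, while $y^p\in\pp^{\{p+1\}_K}\setminus\pp^{(p+1)}$. Thus the condition for $j=1$ does not imply the others.
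\end{example}

The following example is the simplest kind of instance of Theorem \ref{thm:thick} in mixed characteristic.

\begin{example}
Let $A=\ZZ$, $R=\ZZ[x]$, $\pp=(p,x)$ and $I=(p^3,x-p)$. Since $p\notin I$, no set of operators with values in $R/\pp$ describes $I$. Take $N=R/(p^3,x)$. Here $\lambda=1$, and Taylor's formula gives
\[
I=\big\{f\in R\mid\big(1+p\,\partial_x+p^2\partial_x^{(2)}\big)(f)\in(p^3,x)\big\}.
\]
\end{example}

The last example explains why Theorem \ref{thm:main} is stated for finite sets of operators and not for finite-dimensional $(R\otimes_AR)$-modules.

\begin{example}\label{ex:bimodule}
Let $A=K=\Fp(t_1,t_2,\dots)$, $L=K^{1/p}$ and $u_i=t_i^{1/p}$. Make $R=L[x]/(x^2)$ a $K$-algebra by $t_i\mapsto t_i+u_ix$. Since $h=p$, the zero ideal is the solution set of two operators of order at most $p$.

Suppose that $\EE\subseteq\Diff_{R/K}(R,L)$ is an $(R\otimes_KR)$-submodule of finite dimension over $L$ with $\Sol(\EE)=0$. Then $B=(L\otimes_KR)/\Ann(\EE)$ is a finite-dimensional $L$-algebra in which $\MM$ is nilpotent and $x\ne0$. So $x$ is still nonzero in $B'=B/x\MM B$. In $B'$ we have
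\[
(u_i\otimes1-1\otimes u_i)^p=1\otimes u_ix=u_i\cdot x .
\]
These elements are linearly independent over $L^p=K$. But the $p$-th powers in $B'$ span a finite-dimensional $L^p$-vector space, which is a contradiction.
\end{example}

\end{document}
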